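\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Hb}{\mathbb H}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathrm D}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Unique continuation for the fractional parabolic Lam\'e operator]{Strong unique continuation for the fractional parabolic Lam\'e operator: all exponents, and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35A02, 35B60, 35K05}

\begin{abstract}
We study strong unique continuation for $\Hb^su=Vu$, where $\Hb$ is the parabolic Lam\'e operator and $0<s<1$. If $V=V(x)$ is Lipschitz, a solution that vanishes to infinite order at one point vanishes in the whole past of that point. For time-dependent potentials the property holds if and only if $n=1$ or $\lambda+\mu=0$. In these cases it holds for matrix potentials of critical Hardy size. In all other cases it fails for a real scalar $V\in C_0^\infty$, with a solution that is $O(\exp(-r^{-\gamma}))$ for some $\gamma>0$, whereas the rate $\exp(-cr^{-2})$ always gives uniqueness.
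\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Fix Lam\'e parameters with $\mu>0$ and $\nu:=2\mu+\lambda>0$. For $u:\R^{n+1}\to\R^n$ put
\[
\mathbb Lu=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u,\qquad \Hb=\p_t-\mathbb L .
\]
The symbol of $-\mathbb L$ is $A(\xi)=\mu|\xi|^2I+(\mu+\lambda)\xi\otimes\xi$. For $0<s<1$, the operator $\Hb^s$ is the Fourier multiplier $(i\sigma+A(\xi))^s$. It maps $L^2(\R^{n+1})$ into the usual Sobolev space $H^{-2}(\R^{n+1})$. We consider distributional solutions of
\begin{equation}\label{eq}
\Hb^su=Vu\quad\text{in }Q_1,\qquad Q_r:=B_r\times(-r^2,0).
\end{equation}
A function $F\in L^2(Q_r)$, for some $r>0$, is called \emph{flat} if $\int_{Q_r}|F|^2=O(r^k)$ as $r\to0$ for every $k$.

Banerjee and Senapati \cite{BS} introduced $\Hb^s$ and developed its extension problem. Their Theorem 1.2 states that a flat solution of \eqref{eq} satisfies $u(\cdot,0)\equiv0$, provided that $s\ge1/2$ and that $V$ is scalar and bounded in $C^3_{(x,t)}(\R^n\times\R)$. It is natural to ask whether this holds for all $s$ and for rougher potentials. The answer depends on whether $V$ varies in time.

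\subsection{Main results}
Write $z=(x,t)$ and $|z|=(|x|^2+|t|)^{1/2}$.

\begin{thrm}\label{main}
Let $0<s<1$ and let $u\in L^2(\R^{n+1};\R^n)$ be flat. Assume one of the following.
\begin{itemize}
\item[(a)] Equation \eqref{eq} holds with a time-independent scalar potential $V\in\operatorname{Lip}(B_1)$.
\item[(b)] We have $n=1$ or $\lambda+\mu=0$, and for some $M>0$
\begin{equation}\label{hardy}
|\Hb^su|\le M|z|^{-2s}|u|\quad\text{in }Q_1.
\end{equation}
\item[(c)] Inequality \eqref{hardy} holds, and $\int_{Q_r}|u|^2=O(e^{-c/r^2})$ for some $c>0$.
\end{itemize}
Then $u\equiv0$ in $\R^n\times(-\infty,0)$.
\end{thrm}

Parts (a) and (c) hold for all Lam\'e parameters. Inequality \eqref{hardy} is scale invariant, $M$ need not be small, and every bounded measurable matrix potential is covered. The conclusion is also stronger than in \cite{BS}, since $u$ vanishes in the whole past. The restriction on the parameters in (b) cannot be removed.

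\begin{thrm}\label{counter}
Let $n\ge2$, $\lambda+\mu\ne0$ and $0<s<1$. There are $\gamma>0$, a real scalar potential $V\in C_0^\infty(\R^{n+1})$ and $u\in\bigcap_mH^m(\R^{n+1};\R^n)$ such that
\[
\Hb^su=Vu\ \text{ in }\R^n\times(-1,\infty),\qquad \sup_{Q_r}|u|\le\exp(-r^{-\gamma})\ \text{ for small }r,
\]
and $u(\cdot,0)$ does not vanish identically in any neighbourhood of $0$. Any prescribed $C^m$ norm of $V$ can be made arbitrarily small.
\end{thrm}

Thus, for any class of time-dependent potentials between $C_0^\infty$ and $L^\infty$, \emph{strong unique continuation holds if and only if $n=1$ or $\lambda+\mu=0$}. In the remaining cases the vanishing needed for uniqueness is of the type $\exp(-r^{-\gamma})$, with a critical exponent in $(0,2]$. We do not determine that exponent. Nor do we decide whether (a) holds for merely bounded $V(x)$.

In particular, \cite[Theorem 1.2]{BS} is not correct as stated; we refer to the arXiv version. The gap is in the change of variables that precedes Lemma 5.2 there. The field $u$ is dilated by $\sqrt\mu$ and its divergence by $\sqrt\nu$. The coupling terms then relate values at different points, so the reduced system is not local unless $\mu=\nu$. Our proofs do not use the results of \cite{BS}.

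For local parabolic equations, space-like strong unique continuation is due to Escauriaza, Fern\'andez and Vessella \cite{EF,EFV}. For $(\p_t-\Delta)^su=Vu$, global solutions were treated in \cite{BG}. For local solutions, Arya, Banerjee, Danielli and Garofalo \cite{ABDG} proved $u(\cdot,0)\equiv0$ when $V\in C^1$ and $s\ge1/2$, or $V\in C^2$ and $s<1/2$. See \cite{BGh} for a quantitative version and \cite{FPS} for potentials singular on the axis $x=0$. Part (b) removes all differentiability assumptions from \cite{ABDG} and strengthens its conclusion. In the elliptic case, following \cite{FF,Ru}, Prasad \cite{Pr} recently reached the critical class $L^{n/2s}_{\rm loc}$ for all $s$ and $n\geq 3$. Theorem \ref{counter} is a parabolic relative of Alinhac's counterexample \cite{Al}. For the role of exponential vanishing in that elliptic setting see \cite{CGT}.

Several ideas below come from other work. Subtracting a Taylor polynomial from the fundamental solution goes back to \cite{JK}. Cancelling it against the regular part of a nonlocal solution is the scheme of \cite{Pr}. Hermite expansions were used for Carleman estimates in \cite{Es}, and determinate moment problems for nonlocal unique continuation in \cite{Gr}. Passing to the divergence is standard for the Lam\'e system \cite{AM,BS}. The counterexample uses fast oscillations in the manner of Nash \cite{Na}, and it alternates control with free decay as in \cite{LR}.

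The plan is as follows. Section \ref{s:n} collects kernel estimates and Section \ref{s:pos} proves Theorem \ref{main}. Section \ref{s:blocks} prepares the building blocks for Theorem \ref{counter}, which is proved in Section \ref{s:neg}.

\section{Notations and Preliminaries}\label{s:n}

We write $\tau=-t$, $r\circ z=(rx,r^2t)$, $\Omega_r=B_r\times(-r^2,r^2)$, $d_-=\min(\mu,\nu)$ and $d_+=\max(\mu,\nu)$. The \emph{degree} of $x^\alpha t^j$ is $|\alpha|+2j$, unless we speak of ordinary degree.

Let $G(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. Since $e^{-tA(\xi)}=e^{-\mu t|\xi|^2}I-t\,\xi\otimes\xi\int_\mu^\nu e^{-\theta t|\xi|^2}d\theta$, the heat kernel of $\mathbb L$ is the symmetric matrix
\begin{equation}\label{W}
W(x,t)=G(x,\mu t)I+t\int_\mu^\nu(\nabla^2G)(x,\theta t)\,d\theta,\qquad \tr W=(n-1)G(x,\mu t)+G(x,\nu t).
\end{equation}
Put $\Phi=t^{s-1}W/\Gamma(s)$ and $\Phi_d=t^{s-1}G(x,dt)/\Gamma(s)$ for $t>0$, and extend both by zero. Then $\widehat\Phi=(i\sigma+A(\xi))^{-s}$, and $\Phi$ is locally integrable and smooth away from the origin. Moreover,
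\begin{equation}\label{Hj}
\Phi(r\circ z)=r^{-a}\Phi(z),\quad a:=n+2-2s,\qquad \Hb^j\Phi=\frac{t^{s-1-j}}{\Gamma(s-j)}W\quad(t>0).
\end{equation}
We call $\Phi*f$ the \emph{field} of $f$. It is causal: its values at time $t$ depend only on $f$ at earlier times. By \eqref{W}, $\Phi$ is holomorphic for $x\in\mathbb C^n$, $\operatorname{Re}t>0$, and
\begin{align}
|\p^\beta\Phi(x,t)|&\le C_\beta(1+|x|+|t|+|t|^{-1})^{C_\beta}\max_{d_-\le d\le d_+}\exp\Big(-\operatorname{Re}\frac{x\cdot x}{4dt}\Big),\label{k1}\\
|\Phi(x+iy,t)|&\le C|t|^{s-1-n/2}e^{(C|y|^2-c|x|^2)/|t|}\qquad(x,y\in\R^n,\ |\arg t|\le\pi/4).\label{k2}
\end{align}

\begin{lemma}\label{loc}
Let $u\in L^2(\R^{n+1})$ and $f=\Hb^su$. Let $\eta\in C_0^\infty$ equal $1$ on $\Omega_{2r}$. Then $h=u-\Phi*(\eta f)$ is smooth in $\Omega_r$, and there
\begin{equation}\label{hb}
\p^\beta h(z)=\langle(1-\eta)f,\p^\beta\Phi(z-\cdot)\rangle\quad(\beta\ne0),\qquad |\p_t^j\p_x^\alpha h|\le C^{j+|\alpha|+1}j!^2\alpha!.
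\end{equation}
If $f=0$ in $\{t<0\}$, then $u=0$ in $\{t<0\}$.
\end{lemma}

\begin{proof}
Cauchy's inequalities and \eqref{k2} give
\[
|\p_t^j\p_x^\alpha\Phi|\le C^{j+|\alpha|+1}j!\,\alpha!^{1/2}\,t^{s-1-n/2-j-|\alpha|/2}e^{-c|x|^2/t}.
\]
Hence, for $j+|\alpha|\ge1$, the $L^2$ norm of this derivative on $\{|z|\ge r\}$ is at most $C^{j+|\alpha|+1}j!^2\alpha!$. So for $\beta\neq0$, $\p^\beta\Phi$ is a compactly supported distribution plus an element of $\bigcap_mH^m$. Taking Fourier transforms gives $\p^\beta u=\p^\beta\Phi*f$. This proves \eqref{hb}, because $f\in H^{-2}$. If $f=0$ for $t<0$, then $u$ is constant there by causality, and so it is zero.
\end{proof}

We shall use two classical inequalities for polynomials $q$ of ordinary degree at most $D\ge2$.
\begin{itemize}
\item[(P1)] (Remez inequality \cite{BrG}.) If $E\subset B_1\subset\R^n$ and $|E|\ge|B_1|/4$, then the sum of the moduli of the coefficients of $q$ is at most $C_1^D\sup_E|q|$, with $C_1=C_1(n)$.
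\item[(P2)] (Markov and Nikolskii inequalities.) On $\K=[-1,1]^{n+1}$ one has $\|q\|_{C^j(\K)}\le C_jD^{2j+n+1}\|q\|_{L^2((1-D^{-2})\K)}$.
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{s:pos}

In this section $k\in\mathbb N+\frac14$ is large, and constants may depend on $u$ but not on $k$. For $d>0$ set
\[
[F]_{d,\kappa}^2=\int_0^\infty\!\!\int_{\R^n}|F(x,-\tau)|^2\,\tau^{-\kappa-1}G(x,d\tau)\,dx\,d\tau .
\]
For $\kappa>-n/2$ and $b=\kappa+1+n/2$ we have
\begin{equation}\label{wt}
\tau^{-\kappa-1}G(x,d\tau)\le(Cb)^b|z|^{-2b}.
\end{equation}
So these norms are finite for flat functions with compact support. We write $\D u=(\operatorname{div}u,\operatorname{curl}u)$, where $\operatorname{curl}u=(\p_iu_j-\p_ju_i)_{i<j}$.

\subsection{A Carleman estimate}

\begin{prop}\label{carl}
Let $\kappa\in\mathbb Z+\frac14$ with $\kappa>-n/2$, and let $g\in L^2$ be flat and supported in $\overline{Q_1}$. There is a polynomial $p$ of degree less than $\kappa$ such that
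\[
[\Phi_d*g-p]_{d,\kappa}\le C[\tau^sg]_{d,\kappa},\qquad [(\tau/|z|^2)^s(\Phi_d*g-p)]_{d,\kappa}\le\ve_\kappa[\tau^sg]_{d,\kappa}.
\]
Here $C=C(s)$, and $\ve_\kappa=\ve_\kappa(n,s,d)\to0$ as $\kappa\to\infty$.
\end{prop}

\begin{proof}
By scaling take $d=1$. Put $F_\alpha(\tau)=\int F(x,-\tau)(\p^\alpha G)(-x,\tau)\,dx$. Parseval's identity for Hermite polynomials reads
\[
\int|F(x,-\tau)|^2G(x,\tau)\,dx=\sum_\alpha\frac{(2\tau)^{|\alpha|}}{\alpha!}|F_\alpha(\tau)|^2 .
\]
By the semigroup property, $(\Phi_1*g)_\alpha(\tau)=\Gamma(s)^{-1}\int_\tau^\infty(\sigma-\tau)^{s-1}g_\alpha(\sigma)\,d\sigma$. The polynomials $H_\alpha=e^{t\Delta}x^\alpha/\alpha!$ satisfy $(H_\alpha)_\beta=\delta_{\alpha\beta}$. Write $(1-\theta)^{s-1}=\sum c_m\theta^m$, so that $0<c_m\le C(1+m)^{-s}$, and set
\[
p=\frac1{\Gamma(s)}\sum_{2m+|\alpha|<\kappa}c_m\tau^mH_\alpha\int_0^\infty\sigma^{s-1-m}g_\alpha(\sigma)\,d\sigma .
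\]
The integrals converge because $g$ is flat. With $b=(\kappa-|\alpha|)/2$ we get
\[
(\Phi_1*g-p)_\alpha(\tau)=\frac1{\Gamma(s)}\int_0^\infty k_b(\tau/\sigma)\,\sigma^sg_\alpha(\sigma)\frac{d\sigma}\sigma,\qquad k_b(\theta)=(1-\theta)_+^{s-1}-\sum_{m<b}c_m\theta^m .
\]
Integrating separately over $\theta<1$ and $\theta>1$ gives
\[
\int_0^\infty|k_b(\theta)|\theta^{-b}\frac{d\theta}\theta=\sum_{m\ge0}\frac{c_m}{|m-b|}=:\omega(b).
\]
Since $\operatorname{dist}(b,\mathbb Z)\ge1/8$, the quantity $\omega(b)$ is bounded and tends to $0$ as $|b|\to\infty$. Young's inequality on $(\R_+,d\tau/\tau)$, summed over $\alpha$, proves the first estimate.

For the second, the Hermite levels with $||\alpha|-\kappa|>L$ contribute at most $C\sup_{|b|>L/2}\omega(b)\,[\tau^sg]_{1,\kappa}$, which is small for large $L$. At most $2L+1$ levels remain, and they tend to infinity with $\kappa$. It therefore suffices to show that multiplication by $(1+|y|^2)^{-s}$, restricted to the span of the normalized Hermite functions $\psi_\alpha(y)$ with $|\alpha|=j$, has norm tending to $0$ as $j\to\infty$.

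Split the indices into $n$ groups, with $\alpha_i\ge j/n$ in the $i$th group. Within that group the functions $(1+y_i^2)^{-s}\psi_\alpha$ are orthogonal, because $\alpha$ is determined by its other entries. Their norms tend to $0$, since one-dimensional Hermite functions tend to $0$ uniformly.
\end{proof}

\begin{lemma}\label{cancel}
Let $h$ be as in Lemma \ref{loc}, with $\rho\le r\le1$. Let $H$ be a component of $\p_t^jh$ or of $\p_t^j\D h$, and let $\kappa=k-2j>-n/2$. Suppose that $w=\Phi_d*g+H$ in $Q_\rho$, with $w$ flat and $g,p$ as in Proposition \ref{carl}. Then, uniformly in $j$,
\[
[\one_{Q_\rho}(w-(\Phi_d*g-p))]_{d,\kappa}\le(Ck)^k .
\]
\end{lemma}

\begin{proof}
For $\kappa<0$ we have $p=0$, and we use $|H|\le C^kj!^2$. Otherwise let $p'$ be the Taylor polynomial of $H$ of degree less than $\kappa$. By \eqref{hb},
\[
|H-p'|\le C^k\sum_{\kappa<2i+|\alpha|<\kappa+2}(i+j)!^2|x|^{|\alpha|}\tau^i .
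\]
For these indices $[\one_{Q_\rho}|x|^{|\alpha|}\tau^i]_{d,\kappa}\le C(Ck)^{|\alpha|/2}$ and $2(i+j)+|\alpha|/2\le k+2$. Hence $[\one_{Q_\rho}(H-p')]_{d,\kappa}\le(Ck)^k$. It follows that $p+p'=w-(\Phi_d*g-p)-(H-p')$ has finite norm on $Q_\rho$. A polynomial of degree less than $\kappa$ with this property is zero.
\end{proof}

\subsection{A moment problem}

\begin{prop}\label{mom}
Let $u\in L^2(\R^{n+1})$ and $f=\Hb^su\in L^2(Q_1)$ be flat. If $[\one_{Q_\rho}f]_{d_+,k}\le(Ck)^k$ for some $\rho>0$ and all large $k$, then $u=0$ in $\{t<0\}$.
\end{prop}

\begin{proof}
Take $\eta$ as in Lemma \ref{loc}, supported in $\Omega_1$, and put $g=\one_{\{t<0\}}\eta f$. Near the origin, $u=\Phi*g+h$ for $t<0$. Pairings with $f$ below mean an integral against $g$ plus a pairing with $(1-\eta)f$.

For $z\in Q_r$ and $|w|\ge3r$, the Taylor remainder of order $i$ of $\Phi(z-w)$ in $z$ is $O(r^i|w|^{-a-i})$. The part of $g$ in $\{|w|<3r\}$ contributes $O(r^i)$ in $L^2(Q_r)$ for every $i$. So $u$ has an asymptotic Taylor expansion in $L^2(Q_r)$, whose coefficients of order $\beta\ne0$ are $\langle f,\p^\beta\Phi(-\cdot)\rangle/\beta!$. They vanish because $u$ is flat. By \eqref{Hj},
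\begin{equation}\label{moments}
\langle f,\one_{\{\tau>0\}}\tau^{s-2-j}\p^\alpha W(-x,\tau)\rangle=0\qquad\text{for all }j\ge0\text{ and all }\alpha .
\end{equation}

Summing the power series of $\cosh$, the hypothesis and \eqref{wt} give $\int e^{c/\sqrt\tau}G(x,d_+\tau)|g|^2<\infty$ for some $c>0$. By \eqref{W}, $|\p^\alpha W(x,\tau)|\le C_\alpha\tau^{-C_\alpha}G(x,d_+\tau)^{1/2}$ on $Q_1$. Therefore
\[
\Psi(\zeta)=\langle f,\one_{\{\tau>0\}}\tau^{s-2}\cos(\zeta/\sqrt\tau)\,\p^\alpha W(-x,\tau)\rangle
\]
is holomorphic for $|\operatorname{Im}\zeta|<c/2$. Here we also use that the test function times $1-\eta$ lies in $H^2$, with norm growing polynomially for real $\zeta$. By \eqref{moments}, $\Psi\equiv0$.

Every $\psi\in C_0^\infty(0,\infty)$ is an integral of the functions $\tau^{s-2}\cos(\zeta/\sqrt\tau)$ against a Schwartz function of $\zeta$. So all derivatives at $x_0=0$ of the analytic function $x_0\mapsto\langle f,\psi(\tau)W(x_0-x,\tau)\rangle$ vanish, and this function is zero. Taking the Fourier transform in $x_0$ gives $e^{-\tau A(\xi)}\mathcal F_xf(\xi,-\tau)=0$ as a distribution in $\{\tau>0\}$. Thus $f=0$ for $t<0$, and Lemma \ref{loc} applies.
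\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b) and (c)]
By \eqref{hardy}, $f=\Hb^su$ is flat. In case (c), a dyadic decomposition gives $\int_{Q_1}|z|^{-2b}|f|^2\le(Cb)^b$. By \eqref{wt}, Proposition \ref{mom} applies.

In case (b) we may assume $\mu=\nu=d$, since $\mathbb L=\nu\p_x^2$ when $n=1$. Then $\Phi=\Phi_dI$. Take $\rho=r=1/4$ and $g=\one_{\{t<0\}}\eta f$ as above. By \eqref{wt}, \eqref{hardy}, Lemma \ref{cancel} and Proposition \ref{carl},
\[
[\tau^sg]_{d,k}\le M[\one_{Q_\rho}(\tau/|z|^2)^su]_{d,k}+(Ck)^k\le M\ve_k[\tau^sg]_{d,k}+(Ck)^k .
\]
The left side is finite, so it is at most $(Ck)^k$ for large $k$. Since $[g]_{d,k-2}\le[\tau^sg]_{d,k}$, Proposition \ref{mom} applies again.
\end{proof}

\subsection{Time-independent potentials}
The divergence and the curl of $u$ obey Carleman estimates with different Gaussian weights. We compare these weights by using all time derivatives of $u$ at once.

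\begin{lemma}\label{gev}
In case {\rm(a)} there is $r_1>0$ such that $\|\p_t^ju\|_{L^2((-r_1^2,0);H^{1+s}(B_{r_1}))}\le C^{j+1}j!^2$ for all $j$. The functions $\p_t^ju$ and $\p_t^j\nabla u$ are flat, and their traces on $\{t=0\}$ vanish to infinite order in $L^2$ at $x=0$.
\end{lemma}

\begin{proof}
Let $V_1=V\one_{B_{1/4}}$, and let $\Phi_V(x,x',t)$ be the kernel of $\sum_{l\ge0}(\Phi*V_1)^l\Phi*$. The $l$th term is an integral over times $\theta_0t,\dots,\theta_lt$, with $\theta$ in the unit simplex. By \eqref{k2}, it is holomorphic in $|\arg t|<\pi/4$ and bounded by
\[
C^{l+1}|t|^{(l+1)s-1}G(x-x',C|t|)/\Gamma((l+1)s).
\]
Hence $\Phi_V$ is bounded on $L^2$ over finite time intervals. By Cauchy's inequalities, $|\p_t^j\Phi_V|\le C^{j+1}j!^2$ when $t\le2$ and $|x-x'|+t$ is bounded below.

Take $\eta,h$ from Lemma \ref{loc} with $r=1/3$ and $\operatorname{supp}\eta\subset\Omega_1$. Let $\chi(t)$ satisfy $|\chi^{(j)}|\le C^{j+1}j!^2$, with $\chi=1$ for $t\ge-1/16$ and $\chi=0$ for $t\le-1/10$. For $t<0$ set
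\[
H=\chi\one_{B_{1/4}}h,\qquad\tilde u=\Phi*(\eta f)+H,\qquad g=\eta f-V_1\tilde u .
\]
Then $\tilde u=u$ and $g=0$ in $Q_{1/4}$, and $g\in L^2$ has compact support. The Volterra equation $\tilde u=H+\Phi*(V_1\tilde u+g)$ gives $\tilde u=H+\Phi_V(V_1H+g)$. Since $\Phi_V$ commutes with $\p_t$, we obtain $\|\p_t^ju\|_{L^2(Q_{1/8})}\le C^{j+1}j!^2$.

Now apply Lemma \ref{loc} on smaller cylinders, with cutoffs of Gevrey class $2$. This gives $\p_t^ju=\Phi*(V\p_t^j(\eta u))+\p_t^jh$. Convolution with $\Phi$ locally gains $2s$ derivatives in $x$, and multiplication by $V$ preserves $H^\sigma_x$ for $0\le\sigma\le1$. Finitely many steps give the stated bound. The flatness assertions follow by interpolating on $Q_r$ between this bound and the flatness of $u$, and then using the Sobolev inequality in $t$.
\end{proof}

We also need the following Carleman estimate of Dirac type (compare \cite{DO}). For $v\in C_0^\infty(\R^n\setminus\{0\};\R^n)$ and $\kappa\in\mathbb Z+\frac14$,
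\begin{equation}\label{dirac}
\||x|^{-\kappa-n/2}v\|_{L^2}\le4\||x|^{1-\kappa-n/2}\D v\|_{L^2}.
\end{equation}
To see this, regard $v$ as Clifford valued. Then $|x\sum e_i\p_iv|=|x||\D v|$ and $x\sum e_i\p_i=-(r\p_r+\Gamma_S)$. The spherical Dirac operator $\Gamma_S$ is self-adjoint on $L^2(S^{n-1})$ and satisfies $\Gamma_S(\Gamma_S-n+2)=-\Delta_{S^{n-1}}$, so its spectrum consists of integers. The Mellin transform in $r$ gives \eqref{dirac}. By approximation it extends to compactly supported $H^1$ fields which, together with their gradients, vanish to infinite order at $0$.

\begin{proof}[Proof of Theorem \ref{main} (a)]
Let $\rho\le r_1/3$ be small, to be fixed. Put $\kappa_j=k-2j$, and let $J$ be the first index with $\kappa_J+n/2<0$. Note that $|\kappa_j+n/2|\ge1/4$ for all $j$. We write $X\lesssim Y$ for $X\le C_0Y+(Ck)^k$, where $C_0$ is independent of $k$ and $\rho$, and $C$ is independent of $k$. For $F=u$ or a component of $\D u$, put $F_j=\p_t^jF(\cdot,0)$ and
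\[
X_d(F)=\sum_{j<J}(4d)^{-\kappa_j/2}[\one_{Q_\rho}\p_t^jF]_{d,\kappa_j},\qquad Y(F)=\sum_{j<J}(4d)^{-\kappa_j/2}[\one_{B_\rho}F_j]_{d,\kappa_j}.
\]
These are finite by Lemma \ref{gev}. Integration in $\tau$ shows that $Y$ \emph{does not depend on $d$}:
\[
Y(F)=\pi^{-n/4}\sum_{j<J}\Gamma(\kappa_j+n/2)^{1/2}\||x|^{-\kappa_j-n/2}F_j\|_{L^2(B_\rho)} .
\]

\emph{Step 1: $X_d(F)\lesssim Y(F)\lesssim X_d(F)$ for $d=\mu,\nu$.} By Taylor's formula,
\[
|\p_t^jF(x,-\tau)|\le\sum_{i<J-j}\frac{\tau^i}{i!}|F_{j+i}(x)|+\tau^{J-j}S(x),\qquad S=\sup_{-\rho^2<t<0}|\p_t^JF|.
\]
The same inequality holds with the times $0$ and $-\tau$ exchanged. We have $[\tau^iF]_{d,\kappa_j}=[F]_{d,\kappa_{j+i}}$, so the sums over $i$ cost only the factor $e^{1/4d}$. The remainder satisfies $[\one_{Q_\rho}S]_{d,\kappa_J}\le C\|S\|_{L^2(B_\rho)}\le(Ck)^k$ by Lemma \ref{gev}. Finally, the times $\tau>\rho^2$ contribute at most $C^k\sum_{j<J}\|F_j\|_{L^2(B_\rho)}\le(Ck)^k$ to $Y$.

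\emph{Step 2: $Y(u)\lesssim Y(\D u)$.} Apply \eqref{dirac} to $\p_t^ju(\cdot,0)$ times a cutoff supported in $B_\rho$. The errors are at most $C^k\Gamma(\kappa_j+n/2)^{1/2}j!^2\le(Ck)^k$.

\emph{Step 3.} Take a Gevrey-$2$ cutoff $\eta$ as in Lemma \ref{loc}, with $r=r_1/3$ and support in $\Omega_{r_1}$. We have $\operatorname{div}(\Phi*g)=\Phi_\nu*\operatorname{div}g$ and $\operatorname{curl}(\Phi*g)=\Phi_\mu*\operatorname{curl}g$. So each component $w$ of $\D u$ satisfies $\p_t^jw=\Phi_d*g_j+H$ in $Q_\rho$. Here $d\in\{\mu,\nu\}$, $H$ is as in Lemma \ref{cancel}, and $g_j$ is a component of $\one_{\{t<0\}}\p_t^j\D(\eta Vu)$.

On $Q_\rho$ we have $\tau^s|g_j|\le C_0\rho^{2s}(|\p_t^j\D u|+|\p_t^ju|)$. By \eqref{wt}, the part of $g_j$ outside $Q_\rho$ has norm at most $C^kk^{\kappa_j/2}j!^2\le(Ck)^k$. Proposition \ref{carl} and Lemma \ref{cancel} give
\[
X_d(w)\lesssim\rho^{2s}\big(X_d(\D u)+X_d(u)\big).
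\]
By Steps 1 and 2, $Y(\D u)\lesssim\rho^{2s}Y(\D u)$. For small $\rho$ this yields $Y(\D u)\le(Ck)^k$, and then $X_{d_+}(u)\le(Ck)^k$. The term $j=0$ gives the hypothesis of Proposition \ref{mom}.
\end{proof}

\section{Building blocks for the counterexample}\label{s:blocks}

From now on $n\ge2$, $\mu\ne\nu$, and $k$ is a large even integer. Constants $C,c$ depend only on $n,s,\mu,\nu$. A subscript indicates further dependence, for instance on an order of differentiation.

The mechanism is the following. Sources on the axis $x=0$ generate a polynomial of degree $k$ which is exponentially larger, on a certain parabola, than its source. Sources on that parabola generate a second polynomial, which is small on the axis. These two effects are governed by different diffusivities, and their product is exponentially large. So each polynomial can create and destroy the other through an exponentially small potential, and in the process the degree can be raised.

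A \emph{base point} is a point $w=(x',-1)$ with $|x'|\le\sqrt k$. We put $w_0=(0,-1)$ and
\[
\U_r=\{(x,t)\in\mathbb C^{n+1}:|x|\le r\sqrt k,\ |t|\le r^2\},\qquad\|F\|_r=\sup_{\U_r}|F| .
\]
If $F$ is holomorphic and has no Taylor terms of degree at most $4k$, the Schwarz lemma gives
\begin{equation}\label{schwarz}
\|F\|_{\theta r}\le\theta^{4k+1}\|F\|_r,\qquad0<\theta\le1 .
\end{equation}
For a base point $w$ and $|t|<1$, expand $\Phi(z-w)=\sum_{i\ge0}\Pi_i(z,w)$, where $\Pi_i$ is a homogeneous polynomial of degree $i$ in $z$. By \eqref{k1}, $\|\Phi(\cdot-w)\|_{1/2}\le C^k$. Hence $\|\Pi_i(\cdot,w)\|_1\le C^k$ for $i\le4k$.

\subsection{The exponential gain}

\begin{lemma}\label{upper}
Let $w=(x',-1)$ and $w''=(x'',-1)$ be base points. For $z\in w''+k^{-1}\circ\K$,
\[
|\p_z^\beta\Pi_i(z,w)|\le(k+i)^{C_\beta}(1+k^{-2})^{i/2}\max_{d_-\le d\le d_+}e^{(|x''|^2-|x'|^2)/8d}.
\]
\end{lemma}

\begin{proof}
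For real $x,x'$ and $|\zeta|<1$,
\[
\frac{(\zeta x-x')\cdot(\zeta x-x')}{1-\zeta^2}=\frac{|x'|^2-|x|^2}2+\frac14\Big(\frac{1-\zeta}{1+\zeta}|x+x'|^2+\frac{1+\zeta}{1-\zeta}|x-x'|^2\Big),
\]
and the last term has nonnegative real part. For $z=(x,-1)$, the quantity $\p_z^\beta\Pi_i(z,w)$ is a Taylor coefficient in $\zeta$ of $(\p^\beta\Phi)(\zeta x-x',1-\zeta^2)$. Apply \eqref{k1} and Cauchy's inequality on $|\zeta|=1-1/(i+2)$. Other times follow by homogeneity, since $|x|^2/|t|=|x''|^2+O(1)$.
\end{proof}

\begin{lemma}\label{lower}
Let $k'\in[k,2k]$ be even and let $|e|=1$. There are unit vectors $b,e'$ and a base point $w_1=(x_*,-1)$ such that the numbers $y_\pm=|x_*|^2/4d_\mp$ satisfy $y_+\le k$ and $y_+-y_-\ge ck$, and
\begin{gather*}
|\Pi_k(w_1,w_0)e|\ge k^{-1}e^{y_+/2},\qquad|\Pi_{k'}(w_1,w_0)e'|\ge k^{-1}e^{y_+/2},\\
|\Pi_k(w_0,w_1)b|\ge k^{-1}e^{-y_-/2},\qquad|\Pi_{k'}(w_0,w_0)e'|\ge k^{-1}.
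\end{gather*}
\end{lemma}

\begin{proof}
Let $L_m$ be the Laguerre polynomials with parameter $n/2-s$, so that
\[
\sum_mL_m(y)\zeta^{2m}=(1-\zeta^2)^{s-1-n/2}e^{-y\zeta^2/(1-\zeta^2)}.
\]
By \eqref{W} there are constants $c_\pm>0$ such that
\begin{equation}\label{lag}
\tr\Pi_{2m}(w_1,w_0)=\sum_\pm c_\pm L_m(y_\pm),\qquad\tr\Pi_{2m}(w_0,w_1)=\sum_\pm c_\pm e^{-y_\pm}L_m(y_\pm).
\end{equation}
The Plancherel--Rotach formula \cite[Theorem 8.22.8]{Sz} shows that, for $cm\le y\le2m$,
\[
e^{-y/2}L_m(y)=a_m(y)\big(\sin\vartheta_m(y)+O(1/m)\big),\qquad|a_m|\asymp m^{-1/2},\quad|\vartheta_m'|\asymp1 .
\]
Let $c_1=\min(1,d_-)$. In the range $c_1k/2\le|x_*|^2\le c_1k$, each of the three relevant sines is less than $\ve$ in modulus on a set of relative measure $O(\ve)+o(1)$. So we can choose $|x_*|$ for which $e^{-y/2}|L_m(y)|\ge ck^{-1/2}$ at $(m,y)=(k/2,y_+)$, $(k'/2,y_+)$ and $(k/2,y_-)$. The $+$ term then dominates the first sum in \eqref{lag}, and the $-$ term dominates the second.

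By rotation invariance, $\Pi_{2m}(w_1,w_0)$ is a combination of $I$ and $x_*\otimes x_*$. Summing $e\cdot\Pi_k(w_1,w_0)e$ over $n$ orthogonal directions of $x_*$ therefore gives the trace, and one of these directions gives the first inequality. The vectors $e'$ and $b$ exist because the corresponding traces are large. Finally, $\Pi_{k'}(w_0,w_0)=cL_{k'/2}(0)I$ and $L_{k'/2}(0)\ge1$.
\end{proof}

\subsection{Generating one polynomial}
Let $w$ be a base point, $b\in\R^n$, $0\le\ell\le4k$, $r>0$ and $L\ge2$. Put $q=L^{-1/4k}$, $\rho_l=rq^l$, and
\[
\Theta(X)=\sum_{l=0}^{4k}\theta_lX^l=\prod_{0\le i\le4k,\ i\ne\ell}\frac{X-q^{\ell-i}}{1-q^{\ell-i}} .
\]
The \emph{chain} for $\Pi_\ell(\cdot,w)b$, with \emph{top scale} $r$ and \emph{spread} $L$, is the vector measure with atoms of mass $\theta_l\rho_l^{\ell+a}b$ at the points $\rho_l\circ w$, $0\le l\le4k$. Expanding the logarithm, we find
\begin{equation}\label{theta}
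\|\theta\|_1:=\sum_l|\theta_l|\le\prod_{i\ge1}\Big(\frac{1+q^i}{1-q^i}\Big)^2\le\exp\frac{\pi^2}{2\log(1/q)}=\exp\frac{2\pi^2k}{\log L}.
\end{equation}

\begin{lemma}\label{chain}
{\rm(i)} On $\U_{r/2L}$ the field of the chain is $\Pi_\ell(\cdot,w)b+Z$, where $Z$ has no terms of degree at most $4k$ and
\[
\|Z\|_\sigma\le C^k|b|\,\sigma^\ell(\sigma L/r)^{4k+1-\ell}\qquad(\sigma\le r/2L).
\]
{\rm(ii)} Let $F$ be the field of the atoms with $l<l_0$. For $z\in w+k^{-1}\circ\K$,
\[
|\p_z^\beta[F(\rho_{l_0}\circ z)]|\le k^{C_\beta}\|\theta\|_1|b|\rho_{l_0}^\ell .
\]
\end{lemma}

\begin{proof}
By \eqref{Hj}, the field is
\[
\sum_l\theta_l\rho_l^\ell\Phi(\rho_l^{-1}\circ z-w)b=\sum_ir^{\ell-i}\Theta(q^{\ell-i})\Pi_i(z,w)b .
\]
Now (i) follows from the definition of $\Theta$ and \eqref{schwarz}. For (ii), we have
\[
F(\rho_{l_0}\circ z)=\rho_{l_0}^\ell\sum_i\Pi_i(z,w)b\sum_{l<l_0}\theta_lq^{(l_0-l)(i-\ell)} .
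\]
If $i\ge\ell$, the inner sum is at most $\|\theta\|_1q^{i-\ell}$ in modulus. If $i<\ell$, it equals minus the sum over $l\ge l_0$, so it is at most $\|\theta\|_1$. Apply Lemma \ref{upper} with $w''=w$, and use $q\le1-c/k$.
\end{proof}

The next lemma removes an arbitrary Taylor polynomial at an exponential cost. It uses only points where a given polynomial is not too small.

\begin{lemma}\label{clean}
Let $p:\R^n\to\R^n$ be a polynomial of degree at most $2k$ with $|p(0)|\ge1/k$. Let $F$ be holomorphic near $\U_1$ and real at real points. There is a measure $\phi$, with at most $k^C$ atoms, such that $F+\Phi*\phi$ has no terms of degree at most $4k$. The atoms have mass at most $C^k\|F\|_1$ and lie at points $\rho_l\circ(x_l,-1)$, where $\rho_l\in[\frac14,1]$, $|\rho_l-\rho_{l'}|\ge k^{-C}$ for $l\ne l'$, and
\begin{equation}\label{good}
|x_l|\le\sqrt k,\qquad|p(x_l)|\ge C^{-k},\qquad|\p^\beta p(x_l)|\le k^{(n+3)|\beta|}|p(x_l)|\quad\text{for all }\beta .
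\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\mathcal G$ be the compact set of points satisfying \eqref{good}. By (P1), for large $C$ the second condition holds on three quarters of $B_{\sqrt k}$. For a polynomial $q$ of one variable and degree at most $2k$, the expansion $q'/q=\sum(x-z_j)^{-1}$ gives $|\{|q'|>k^{n+3}|q|\}|\le8k^{-n-1}$. Apply this on coordinate lines to the $O(k^n)$ derivatives of the components of $p$. The third condition then fails only on a set of relative measure $O(1/k)$. So $\mathcal G$ fills at least half of the ball.

\emph{Step 2.} For $\mathbf c=(c_\alpha)_{|\alpha|\le4k}$ with $c_\alpha\in\R^n$, put
\[
\varphi(y)=\sum_\alpha k^{-|\alpha|/2}(\p^\alpha W)(-\sqrt k\,y,1)c_\alpha .
\]
We claim that $\sup_{\sqrt k\,y\in\mathcal G}|\varphi(y)|\ge C^{-k}|\mathbf c|$. With $q(\xi)=\sum c_\alpha(i\xi/\sqrt k)^\alpha$, we have
\[
\sum_\beta k^{-|\beta|}c_\beta\cdot\p^\beta\varphi(0)=(2\pi)^{-n}\int\overline{q(\xi)}\cdot e^{-A(\xi)}q(\xi)\,d\xi\ge C^{-k}|\mathbf c|^2 .
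\]
For the inequality, restrict to $|\xi|\le\sqrt k$ and use (P1). Hence some Taylor coefficient of $\varphi$ of order at most $4k$ has modulus at least $C^{-k}|\mathbf c|$.

On the other hand, Cauchy's inequalities give $|\varphi|\le C_T^k|\mathbf c|$ on the complex ball $|y|\le T$. Applying (P1) to the Taylor polynomial of degree $D\ge4k$, we get
\[
C^{-k}|\mathbf c|\le C_1^D\Big(\sup_{\sqrt k\,y\in\mathcal G}|\varphi(y)|+C_T^kT^{-D}|\mathbf c|\Big).
\]
Choose $T=2C_1$, and then take $D$ to be a large multiple of $k$. This proves the claim.

\emph{Step 3.} By Step 2 and duality, the convex hull of
\[
\big\{(k^{-|\alpha|/2}\p^\alpha W(-x',1)b)_{|\alpha|\le4k}:x'\in\mathcal G,\ |b|\le1\big\}
\]
contains the ball of radius $C^{-k}$. By Carath\'eodory's theorem, $O(k^n)$ points suffice to represent each of its elements.

Since $\p_t=\Hb+\mathbb L$, the homogeneous part $F_i$ of $F$ is determined by the vectors $\Hb^j\p_x^\alpha F(0)$ with $2j+|\alpha|=i$. For $\Pi_i(\cdot,(x',-1))b$ these vectors are $\p^\alpha W(-x',1)b/\Gamma(s-j)$, by \eqref{Hj}. For $i\le4k$, Cauchy's inequalities and the bound $|\Gamma(s-j)|k^j\le C^k$ give
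\[
|\Gamma(s-j)\Hb^j\p_x^\alpha F(0)|\le C^kk^{|\alpha|/2}\|F\|_1 .
\]
So $-F_i$ is a sum of $O(k^n)$ polynomials $\Pi_i(\cdot,(x',-1))b$ with $x'\in\mathcal G$ and $|b|\le C^k\|F\|_1$. There are $I=O(k^{n+1})$ such polynomials in all. Let $\phi$ be the sum of their chains, with spread $2$ and distinct top scales $2^{-\iota/4kI}$, $0\le\iota<I$. Lemma \ref{chain}(i) and \eqref{theta} finish the proof.
\end{proof}

\subsection{Imitating an atom by a scalar potential}

\begin{lemma}\label{scalar}
There is $\ve_0>0$ with the following property. Let $m\ge1$, let $k$ be large depending on $m$, and put $N=e^{\sqrt k}$ and $m_*=m+n+5$. Let $v\in C^\infty(\K;\R^n)$ and $b\in\R^n$ satisfy
\[
|v-e|\le\ve_0\ \text{ for a unit vector }e,\qquad\|v\|_{C^{m_*}}\le N^{1/4},\qquad|b|\le N^{-2m-7}.
\]
Then there are a real scalar $V$ and a vector field $f$, smooth and supported in the interior of $\K$, such that
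\[
f=V(v+\Phi*f),\qquad\|V\|_{C^m}+\|f\|_{C^m}\le N^{-3/2},\qquad\int f\cdot\varphi=b\cdot\varphi(0)\quad(\varphi\in\mathcal P).
\]
Here $\mathcal P$ is the space of $\R^n$-valued polynomials of ordinary degree at most $k^2$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $\omega_i$ with $\omega_i\cdot e=n^{-1/2}$, and put
\[
M_i=A(\omega_i)^{-s}=\mu^{-s}I+(\nu^{-s}-\mu^{-s})\omega_i\otimes\omega_i .
\]
Then $\sum M_i=c_*I$ with $c_*=(n-1)\mu^{-s}+\nu^{-s}$. The matrix $(\sqrt n\,\omega_j\cdot M_ie)$ has eigenvalues $c_*$ and $\nu^{-s}-\mu^{-s}\ne0$. So the vectors $M_ie$ form a basis, with bounds independent of $e$.

Let $0\le\chi\le1$ be a cutoff supported in the interior of $\K$, equal to $1$ on $(1-k^{-4})\K$, with $\|\chi\|_{C^j}\le C_jk^{4j}$. Give $\mathcal P$ the inner product of $L^2(\chi^2)$, with norm $\|\cdot\|_\chi$. By (P2), $\|\varphi\|_{C^{m_*}(\K)}\le k^{C_m}\|\varphi\|_\chi$. For $\psi=\sum p_iM_ie\in\mathcal P$ with $\|\psi\|_\chi\le N^{-1/2}$, define
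\[
V=\ve\chi\sum_i(1+p_i)\cos(N\omega_i\cdot x)-\tfrac12c_*\ve^2N^{-2s}\chi^2,\qquad\ve=N^{-m-2}.
\]
Then $\|V\|_{C^m}\le k^{C_m}N^{-2}$. A Neumann series in $C^m$ solves $f=V(v+\Phi*f)$, continuously in $\psi$, with the required bound. The solution is smooth because convolution with $\Phi$ gains $s$ Sobolev derivatives locally. Also
\[
f=Vv+V\,\Phi*(Vv)+O(\ve^3)\quad\text{uniformly.}
\]

For $g$ supported in $\K$ we have
\begin{equation}\label{osc}
\Phi*(g\cos(N\omega_i\cdot x))=N^{-2s}M_ig\cos(N\omega_i\cdot x)+O(N^{-2s-1}\|g\|_{C^{m_*}}).
\end{equation}
Indeed, for $|\xi|+|\sigma|\le N/2$,
\[
(i\sigma+A(\pm N\omega_i+\xi))^{-s}=N^{-2s}\big(M_i+O((|\xi|+|\sigma|)/N)\big).
\]
The other frequencies contribute $O(N^{n+1-m_*}\|g\|_{C^{m_*}})$, since $\widehat\Phi\in L^1+L^\infty$.

Now test $f$ against $\varphi\in\mathcal P$. In $\int Vv\cdot\varphi$, integrate the oscillating terms by parts $m_*$ times. In $\int V\,\Phi*(Vv)\cdot\varphi$, use \eqref{osc}. The product of the $i$th and $j$th cosines is $\frac12\delta_{ij}$ plus oscillating terms, which we integrate by parts once. We obtain
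\[
\ve^{-2}N^{2s}\int f\cdot\varphi=\frac12\int\chi^2\Big(\sum_i(1+p_i)^2M_iv-c_*v\Big)\cdot\varphi+O(k^{C_m}N^{-3/4}\|\varphi\|_\chi).
\]
The terms without $p_i$ cancel, and $p_i^2=O(k^{C_m}N^{-1})$. So the right side equals $\langle\psi,\varphi\rangle_\chi+\mathcal E_\psi(\varphi)$, where
\[
|\mathcal E_\psi(\varphi)|\le(C\ve_0\|\psi\|_\chi+k^{C_m}N^{-3/4})\|\varphi\|_\chi .
\]
Fix $\ve_0$ with $C\ve_0\le1/2$. Send $\psi$ to the element of $\mathcal P$ that represents the functional $\varphi\mapsto\ve^{-2}N^{2s}b\cdot\varphi(0)-\mathcal E_\psi(\varphi)$. This is a continuous map of the ball $\|\psi\|_\chi\le N^{-1/2}$ into itself. A fixed point, given by Brouwer's theorem, proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{counter}}\label{s:neg}

A \emph{state of degree $k$} is a function $v$, holomorphic near $\U_1$ and real at real points, of the form
\[
v=\Pi_k(\cdot,w_0)e+E,\qquad|e|=1,\qquad\|E\|_r\le r^{3k}+e^{-k^{3/2}}\quad(0<r\le1).
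\]
Recall that $\U_r$ depends on $k$.

\begin{prop}\label{step}
Let $R$ be sufficiently large, depending only on $n,s,\mu,\nu$, and put $\varrho=R^{-10}$. Let $m\ge1$, let $k$ be even and large depending on $m$ and $R$, and put $k'=k+2\lceil k/\log^2R\rceil$. For every state $v$ of degree $k$ there are a smooth real scalar $V$ and a smooth field $f$, supported in $\{|x|\le\sqrt k,\ -\frac12\le t\le-2\varrho^2\}$, such that
\[
f=V(v+\Phi*f),\qquad\|V\|_{C^m}\le e^{-\sqrt k},\qquad\|f\|_{C^m}\le R^{-k/2},
\]
and $\varrho^{-k'}(v+\Phi*f)(\varrho\circ z)$ is a state of degree $k'$.
\end{prop}

\begin{proof}
We lay down at most $k^C$ atoms at points $\rho\circ w$, where $w$ is a base point and $R^{-9}/4\le\rho\le R^{-1}$. The logarithms of the scales $\rho$ are $k^{-C}$-separated. In order of increasing time, each atom is replaced by a smooth source in the box $\rho\circ(w+\delta\circ\K)$. Here $\delta=k^{-C_2}$ for a large constant $C_2$. The boxes occupy disjoint time intervals, so by causality a later source does not disturb the equation in an earlier box.

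\emph{Step 1: Replacing an atom.} The \emph{incoming field} at a box is $v$ plus the field of all earlier smooth sources. We shall show that it is the sum of a polynomial $P_{\rm dom}$ and a remainder, with the following properties. Put $S=|P_{\rm dom}(\rho\circ w)|$, and regard both terms as functions of $z\in w+\delta\circ\K$, evaluated at $\rho\circ z$. Then:
\begin{itemize}
\item[(i)] $S\le C^k\rho^k$, and the derivatives $\p_z^\beta$ of $P_{\rm dom}$ are at most $k^{C_\beta}S$;
\item[(ii)] the remainder has $C^{m_*}$ norm at most $e^{-ck}S$;
\item[(iii)] the atom has mass at most $e^{-ck}S\rho^a$.
\end{itemize}
Granting this, rescale the box to $\K$ and divide the field by $S$. The mass is multiplied by $S^{-1}(\rho\delta)^{-a}$. If $C_2$ is large, the hypotheses of Lemma \ref{scalar} hold. Scaling back costs only powers of $k$. We obtain $V$ and $f$ on the box, with $\|V\|_{C^m}\le e^{-\sqrt k}$ and $\|f\|_{C^m}\le C^k\rho^k\le R^{-k/2}$.

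The difference between the smooth source and the atom has total mass at most $1$ and annihilates $\mathcal P$. We call its field the \emph{replacement error}. For $z$ in a later box or in $\U_{\rho/2}$, the function $\p^\beta\Phi(z-\cdot)$ is holomorphic on the complex polydisc concentric with the box and with twice its radii. By \eqref{k1} and \eqref{k2}, it is at most $C^k$ there. Its Taylor polynomial of ordinary degree $k^2$ approximates it on the box to within $C^k2^{-k^2}$. So the sum of all replacement errors is at most $e^{-k^2/2}$, both in $C^{m_*}$ on later boxes and on the corresponding sets $\U_{\rho/2}$.

\emph{Step 2: Four chains.} Take $w_1,b,e',y_\pm$ from Lemma \ref{lower}. Put
\[
\Lambda=e^{(y_++y_-)/4},\qquad g=(y_+-y_-)/4\ge ck,
\]
\[
P=\Pi_k(\cdot,w_0)e,\qquad P^*=\Lambda\Pi_k(\cdot,w_1)b,\qquad P'=\Pi_{k'}(\cdot,w_0)e' .
\]
We use the four chains of spread $R$ in the following table.
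\[
\begin{array}{c|c|c|c|c|c|c}
\text{top scale}&\text{base point}&\text{generates}&\text{polynomials present}&P_{\rm dom}&S/\rho^k&\text{rest}/\rho^k\\\hline
R^{-1}&w_1&P^*&P&P&\Lambda e^g&\Lambda\\
R^{-3}&w_0&-P&P+P^*&P^*&e^g&1\\
R^{-5}&w_0&P'&P^*&P^*&e^g&1\\
R^{-7}&w_1&-P^*&P^*+P'&P'&\Lambda e^g&\Lambda
\end{array}
\]
At a box of scale $\rho$, the incoming field has four parts:
\begin{itemize}
\item the polynomials listed in the table;
\item the field of the earlier atoms of the current chain;
\item the replacement errors of these atoms;
\item a function $F$, made of $E$ together with the terms $Z$ and the replacement errors of the completed chains.
\end{itemize}
The scales of the completed chains are at least $R\rho$. So Lemma \ref{chain}(i), Step 1 and the bound on $E$ give, for large $R$,
\begin{equation}\label{F}
\|F\|_{2\rho}\le C^kR^{-2k}\rho^k+2e^{-k^{3/2}}\le R^{-k}\rho^k .
\end{equation}

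By \eqref{theta} and the choice of $k'$, both $\|\theta\|_1$ and $\varrho^{k-k'}$ are at most $e^{Ck/\log R}$. Lemmas \ref{upper} and \ref{lower} give (i). They also give the column $S/\rho^k$, up to a factor $k^Ce^{Ck/\log R}$, because $e^{y_+/2}=\Lambda e^g$ and $\Lambda e^{-y_-/2}=e^g$.

Up to a factor $k^{C_m}e^{Ck/\log R}$, the last column bounds the other polynomial (Lemma \ref{upper}), the field of the earlier atoms (Lemma \ref{chain}(ii)), and the mass of the atom divided by $\rho^a$. The remaining two parts are smaller, by Step 1 and \eqref{F}. In each row the ratio of the last two columns is $e^g\ge e^{ck}$. So (ii) and (iii) hold for large $R$.

\emph{Step 3: Removing the error.} After the four chains the field is $P'+F$, and \eqref{F} holds with $\rho=\rho_*:=R^{-9}$. Apply Lemma \ref{clean} at scale $\rho_*$, with $p=P'(\cdot,-1)$. We obtain a measure $\phi$ whose atoms have scales $\rho\in[\rho_*/4,\rho_*]$ and masses at most $C^kR^{-k}\rho^{k+a}$.

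At these boxes take $P_{\rm dom}=P'$. Since $P'(x,t)=|t|^{k'/2}p(x/\sqrt{|t|})$, Taylor's formula and \eqref{good} give (i), and also $S\ge C^{-k}\rho^k$. The remainder consists of $F$, the field of the earlier atoms of $\phi$, and replacement errors. By \eqref{F}, \eqref{k1} and Step 1, its $C^{m_*}$ norm is at most $k^{C_m}C^kR^{-k}\rho^k$. So (ii) and (iii) hold for large $R$.

\emph{Step 4: The new state.} The function $F'=F+\Phi*\phi$ has no terms of degree at most $4k$, and
\[
\|F'\|_{\rho_*/8}\le C^kR^{-k}\rho_*^k\le\rho_*^{k'} .
\]
Since $3k'\le4k$, inequality \eqref{schwarz} gives
\[
\|F'\|_{2\varrho r}\le\rho_*^{k'}(16r/R)^{4k+1}\le\varrho^{k'}r^{3k'}\qquad(0<r\le1).
\]
The final field is $P'+F'$ plus the replacement errors of $\phi$, which are at most $e^{-k^2/2}\le\varrho^{k'}e^{-k'^{3/2}}$. The set $\U_r$ for $k'$ is contained in the set $\U_{2r}$ for $k$, and $P'$ is homogeneous of degree $k'$. So the rescaled field is a state of degree $k'$.
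\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Fix a large $R$, and then a large even $k_0$. Take a chain for $\Pi_{k_0}(\cdot,w_0)e$ with spread $2$ and a very large top scale, and mollify its atoms at a very small scale. By Lemma \ref{chain}(i), we get $f_*\in C_0^\infty(\{t<-2\})$ such that $v_0=\Phi*f_*$ is a state of degree $k_0$.

Iterate Proposition \ref{step}. This gives states $v_j$ of degrees $k_{j+1}=k_j'$, and functions $V_j,f_j$. We use orders $m_j$ that tend to infinity slowly enough for the proposition to apply. Note that $(1+\log^{-2}R)k_j\le k_{j+1}\le2k_j$. Put $r_j=\varrho^j$, $T_0=1$, $T_{j+1}=\varrho^{k_{j+1}}T_j$, and
\[
V=\sum_jr_j^{-2s}V_j(r_j^{-1}\circ z),\qquad f=f_*+\sum_jT_jr_j^{-2s}f_j(r_j^{-1}\circ z),\qquad u=\Phi*f .
\]
The terms occupy disjoint time intervals, and their supports shrink to the origin. Since $k_j$ grows geometrically, $\sum_jr_j^{-2-2m}e^{-\sqrt{k_j}}<\infty$ for every $m$. Hence $V,f\in C_0^\infty$. Any given $C^m$ norm of $V$ is small if $m_0\ge m$ and $k_0$ is large. Because $4s<n+2$, the symbol $\widehat\Phi$ is locally square integrable. So $u\in\bigcap_mH^m$ and $\Hb^su=f$.

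By induction, at the real points of the set $\U_1$ for $k_j$,
\begin{equation}\label{final}
T_j^{-1}u(r_j\circ z)=v_j+\Phi*f_j+\Phi*\tilde f_j .
\end{equation}
Here $\tilde f_j$ collects the rescaled later sources. It is supported in $-\varrho^2\le t\le0$, and $|\tilde f_j|\le R^{-k_j/2}$. By causality, the last term of \eqref{final} vanishes on the support of $V_j$. Therefore $f=Vu$ for $t>-1$.

The last two terms in \eqref{final} are at most $CR^{-k_j/2}$, and $\|v_j\|_1\le C^{k_j}$. For $j\ge1$ it follows that
\[
\sup_{Q_{r_j}}|u|\le C^{k_j}\varrho^{k_j}\le e^{-k_j}.
\]
This gives the stated decay with $\gamma=\log(1+\log^{-2}R)/\log(1/\varrho)$.

Finally, write $k=k_j$. By \eqref{W},
\[
\tr\Pi_k((x,0),w_0)=\sum_\pm c_\pm\frac{(-|x|^2/4d_\mp)^{k/2}}{(k/2)!},
\]
and the two terms have the same sign. As in Lemma \ref{lower}, for each $\sigma\in(0,1)$ there is $x$ with $|x|=\sigma\sqrt k$ at which the polynomial part of $v_j(x,0)$ has modulus at least $(c\sigma)^k$. All other terms in \eqref{final} add up to at most $\sigma^{3k}+e^{-k^{3/2}}+CR^{-k/2}$. Take $\sigma$ with $\sigma^2\le c/2$. We may assume that $R$ was chosen with $R^{-1/2}\le c\sigma/2$. Then $u(r_jx,0)\ne0$, and $|r_jx|\le r_j\sqrt{k_j}\to0$.
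\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} G. Alessandrini and A. Morassi, \emph{Strong unique continuation for the Lam\'e system of elasticity}, Comm. Partial Differential Equations 26 (2001).
\bibitem{Al} S. Alinhac, \emph{Non-unicit\'e pour des op\'erateurs diff\'erentiels \`a caract\'eristiques complexes simples}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).
\bibitem{ABDG} V. Arya, A. Banerjee, D. Danielli and N. Garofalo, \emph{Space-like strong unique continuation for some fractional parabolic equations}, arXiv:2203.07428.
\bibitem{BG} A. Banerjee and N. Garofalo, \emph{Monotonicity of generalized frequencies and the strong unique continuation property for fractional parabolic equations}, Adv. Math. 336 (2018).
\bibitem{BGh} A. Banerjee and A. Ghosh, \emph{Sharp asymptotic of solutions to some nonlocal parabolic equations}, arXiv:2306.00341.
\bibitem{BS} A. Banerjee and S. Senapati, \emph{Extension problem for the fractional parabolic Lam\'e operator and unique continuation}, arXiv:2208.11598.
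\bibitem{BrG} Yu. Brudnyi and M. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR Izv. 7 (1973).
\bibitem{CGT} F. Colombini, C. Grammatico and D. Tataru, \emph{Strong uniqueness for second order elliptic operators with Gevrey coefficients}, Math. Res. Lett. 13 (2006).
\bibitem{DO} L. De Carli and T. \=Okaji, \emph{Strong unique continuation property for the Dirac equation}, Publ. Res. Inst. Math. Sci. 35 (1999).
\bibitem{Es} L. Escauriaza, \emph{Carleman inequalities and the heat operator}, Duke Math. J. 104 (2000).
\bibitem{EF} L. Escauriaza and F. J. Fern\'andez, \emph{Unique continuation for parabolic operators}, Ark. Mat. 41 (2003).
\bibitem{EFV} L. Escauriaza, F. J. Fern\'andez and S. Vessella, \emph{Doubling properties of caloric functions}, Appl. Anal. 85 (2006).
\bibitem{FF} M. M. Fall and V. Felli, \emph{Unique continuation property and local asymptotics of solutions to fractional elliptic equations}, Comm. Partial Differential Equations 39 (2014).
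\bibitem{FPS} V. Felli, A. Primo and G. Siclari, \emph{On fractional parabolic equations with Hardy-type potentials}, arXiv:2212.03744.
\bibitem{Gr} F. Grube, \emph{A strong-type unique continuation principle for the fractional $p$-Laplacian}, arXiv:2604.18571.
\bibitem{JK} D. Jerison and C. E. Kenig, \emph{Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, Ann. of Math. 121 (1985).
\bibitem{LR} G. Lebeau and L. Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations 20 (1995).
\bibitem{Na} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954).
\bibitem{Pr} H. Prasad, \emph{Strong unique continuation for fractional Schr\"odinger operators}, arXiv:2608.30232.
\bibitem{Ru} A. R\"uland, \emph{Unique continuation for fractional Schr\"odinger equations with rough potentials}, Comm. Partial Differential Equations 40 (2015).
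\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.
\end{thebibliography}
\end{document}
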